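\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\zz}{{\vec{z}}}
\newcommand{\first}{{\mathrm{first}}}
\newcommand{\last}{{\mathrm{last}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\RR}{{\mathcal R}}
\newenvironment{prf}{\noindent{\it Proof\/}:}{$\;\square$\par\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title[Compatibility of the qKZB heat equation]
{An elementary proof of the compatibility of the qKZB heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Felder and Varchenko that the
$q$-deformed KZB heat equation is compatible with the qKZB equations.
The proof compares products of theta functions term by term. It uses
neither representation theory nor the difference equations obeyed by
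the hypergeometric solutions.
\end{abstract}

\maketitle

\section{Introduction}

Conformal blocks on an elliptic curve satisfy differential equations of
two kinds. The Knizhnik--Zamolodchikov--Bernard (KZB) equations move the
marked points $\zz=(z_1,\dots,z_n)$, and the KZB heat equation moves the
modulus $\tau$. Felder \cite{F} found a difference analogue of the first
kind, modelled on the qKZ equations of \cite{FR}. These qKZB equations read
\[
v(\zz+p\delta_j,\tau)=K_j(\zz,\tau,p)\,v(\zz,\tau),\qquad j=1,\dots,n,
\]
where $(\delta_j)$ is the standard basis of $\C^n$ and $K_j$ is a product
of elliptic dynamical $R$-matrices and a shift operator. They are
compatible with one another because of the dynamical Yang--Baxter equation.

For $sl_2$, Felder, Tarasov and Varchenko \cite{FTV1,FTV2} realized the
$R$-matrices as transition matrices between bases of weight functions,
and solved the equations by a hypergeometric integral $u$. Out of $u$,
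Felder and Varchenko \cite{FV} built an integral operator $T$, and proposed
$v(\zz,\tau)=T(\zz,\tau,p)v(\zz,\tau+p)$ as the deformed heat equation.
Their main result, Theorem 3.1 of \cite{FV}, says that this equation can
be added consistently to the qKZB equations:
\begin{equation}\label{e-main}
T(\zz+p\delta_j,\tau,p)\,K_j(\zz,\tau+p,p)=K_j(\zz,\tau,p)\,T(\zz,\tau,p).
\end{equation}

The proof in \cite{FV}, which is the only one we know of, has three
ingredients. The first is the main result of \cite{FTV2}: $u$ solves both
the qKZB equations and a mirror system, up to diagonal multipliers. The
second is the quasi-periodicity of the $R$-matrix in the spectral
parameter. The third is the symmetry of the $R$-matrix with respect to
the elliptic Shapovalov form. This is obtained by induction on the weight,
from the explicit $L$-operators of the elliptic quantum group and the
irreducibility of tensor products of its Verma modules \cite{FV2}. Two
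further lemmas transfer the last two facts to the operators $K_j$ and
their mirror images.

Here we derive \eqref{e-main} directly from the definitions. There is a
heat operator for each ordering of the marked points, and $K_j$ carries
the $j$th point once around the others. So it suffices to see what happens
to $T$ when two neighbours are exchanged, and when the last point becomes
the first. The second move is a translation of integration variables. It
replaces the first two ingredients and both transfer lemmas, and neither
mirror qKZB operators nor the diagonal multipliers appear. The first move
needs the symmetry of the $R$-matrix. We read it off by evaluating the
defining relation of the $R$-matrix at one point, where it holds term by
term. No summation formula or addition theorem for theta functions is
needed. The only result we import is the description of the $R$-matrix
as a transition matrix \cite{FTV1}, which serves as its definition.

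Several of the devices are borrowed. Splitting a qKZ system into exchange
and cyclic relations is standard \cite{S,FR}. Translating the integration
variables attached to one marked point is how hypergeometric solutions
are obtained in \cite{TV,FTV1,FTV2}. Weight functions are specialized to
arithmetic progressions in \cite{TV,FTV1}, where this gives triangular
matrices. Our progressions give a diagonal matrix, as for the
interpolation functions of \cite{IN}. The resulting sum is an elliptic
$6j$-symbol \cite{D,FT}. Closest to this step is the work of Rosengren
\cite{R1,R2}, who derives explicit sums for such symbols and points out in
\cite{R1} that they show symmetries hidden by the definition.

Sect.~\ref{s-2} sets up the weight functions, the qKZB operators and the
hypergeometric integral. In Sect.~\ref{s-3} we define the heat operator,
state the theorem and prove it.

\section{Weight functions and hypergeometric integrals}\label{s-2}

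\subsection{Weight functions}\label{ss-weight}
For $\im\tau>0$ let $\theta$ be the odd Jacobi theta function,
\[
\theta(\xi,\tau)=ie^{\pi i\tau/4-\pi i\xi}\prod_{r=0}^\infty
(1-e^{2\pi i(r+1)\tau})(1-e^{2\pi i(\xi+r\tau)})(1-e^{2\pi i(-\xi+(r+1)\tau)}).
\]
We omit $\tau$ from formulae in which only one modulus occurs.

Let $\eta,\Lambda_1,\dots,\Lambda_n,z_1,\dots,z_n$ be generic complex
numbers, and put
\[
x_k=z_k+\eta\Lambda_k,\qquad y_k=z_k-\eta\Lambda_k .
\]
The space $V_\Lambda$ has a basis $e_0,e_1,\dots$ and an operator $h$ with
$he_r=(\Lambda-2r)e_r$. On
$V=V_{\Lambda_1}\otimes\cdots\otimes V_{\Lambda_n}$, superscripts in
parentheses indicate the factors on which an operator acts. The vector
$e_I=e_{I_1}\otimes\cdots\otimes e_{I_n}$ is an eigenvector of $h^{(k)}$
with eigenvalue $h_k(I)=\Lambda_k-2I_k$.

Fix an integer $m\geq0$. Let $\prec$ be any total order on
$\{1,\dots,n\}$, and $\succ$ the opposite order. For $I_1+\dots+I_n=m$ set
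\[
\nu_k=\lambda-\eta h_k(I)-2\eta\sum_{l\prec k}h_l(I),
\]
and define a weight function of $t=(t_1,\dots,t_m)$ by
\begin{multline}\label{e-W}
W_I^\prec(t,\zz,\lambda,\tau)=\sum_c\
\prod_{c(i)\prec c(i')}\frac{\theta(t_i-t_{i'}+2\eta)}{\theta(t_i-t_{i'})}\\
\times\prod_{i=1}^m\Bigl(\theta(t_i-z_{c(i)}+\nu_{c(i)})
\prod_{k\prec c(i)}\theta(t_i-y_k)\prod_{k\succ c(i)}\theta(t_i-x_k)\Bigr).
\end{multline}
Here $c$ runs over the colourings $\{1,\dots,m\}\to\{1,\dots,n\}$ that use
each colour $k$ exactly $I_k$ times. We write $W^\prec=\sum_IW^\prec_Ie_I$.
The functions $\omega_I$ and $\omega_I^\vee$ of \cite{FV} are $W_I^<$ and
$W_I^>$, for the usual order $<$, multiplied by the common factor
\[
\prod_{i<i'}\frac{\theta(t_i-t_{i'})}{\theta(t_i-t_{i'}+2\eta)}
\prod_{i,k}\frac1{\theta(t_i-x_k)}\,.
\]

\subsection{The qKZB operators}\label{ss-K}
For $n=2$ and generic parameters, the families $(W^<_I)$ and $(W^>_I)$ are
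bases of the same space of functions of $t$. The $R$-matrix is the
operator on $V_{\Lambda_1}\otimes V_{\Lambda_2}$ that preserves the weight
spaces and satisfies
\begin{equation}\label{e-R}
W^>=R_{\Lambda_1,\Lambda_2}(z_1-z_2,\lambda,\tau)\,W^<
\end{equation}
for every $m$. It is meromorphic in the parameters. This is the
construction, given in \cite[Sect.~3]{FTV1}, of the $R$-matrices used in
\cite{FV}.

For general $n$, let $k\prec l$ be neighbours and let $\prec'$ be obtained
by interchanging them. Then
\begin{equation}\label{e-ex}
W^{\prec'}=\RR(\lambda,\tau)W^\prec,\quad
\RR(\lambda,\tau)=R_{\Lambda_k,\Lambda_l}
\Bigl(z_k-z_l,\lambda-2\eta\sum_{s\prec k}h^{(s)},\tau\Bigr)^{(k,l)}.
\end{equation}
Indeed, fix the variables of each colour other than $k,l$ in \eqref{e-W}.
What is left of the sum is a weight function for the two points $z_k,z_l$,
with $\lambda$ shifted as in \eqref{e-ex}, times a factor that depends
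neither on the order of $k,l$ nor on how $I_k+I_l$ is split. Now apply
\eqref{e-R}. We call $\RR$ the \emph{exchange operator} from $\prec$ to
$\prec'$.

Suppose that $\sum\Lambda_k=2m$, so that the $e_I$ with $\sum I_k=m$ span
the zero weight space $V[0]$. Exchange operators act by multiplication on
$V[0]$-valued functions $v(\lambda)=\sum v_I(\lambda)e_I$. Define also
\[
(\Gamma_jv)_I(\lambda)=v_I(\lambda-2\eta h_j(I)).
\]
For a given $j$, let ``first'' and ``last'' denote the orders obtained from
$<$ by moving $j$ to the first and to the last place. Let $B_j(\zz,\tau)$
be the product of the $n-j$ exchange operators that lead from $<$ to
``last''. Let $A_j(\zz,\tau)$ be the product of the $j-1$ that lead from
``first'' to $<$. Explicitly,
\[
A_j=R_{j,j-1}\cdots R_{j,1},\qquad B_j=R_{j,n}\cdots R_{j,j+1},
\]
where
$R_{j,k}=R_{\Lambda_j,\Lambda_k}
(z_j-z_k,\lambda-2\eta\sum_{s<k,\,s\neq j}h^{(s)},\tau)^{(j,k)}$.
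The qKZB operators are
\begin{equation}\label{e-K}
K_j(\zz,\tau,p)=A_j(\zz+p\delta_j,\tau)\,\Gamma_j\,B_j(\zz,\tau).
\end{equation}

\subsection{The hypergeometric integral}\label{ss-int}
Fix $\tau$ and $\sigma$ in the upper half plane. The phase function of
\cite{FV} is $\Omega_a(\xi)=\gamma(\xi+a)/\gamma(\xi-a)$, where
\[
\gamma(\xi)=\prod_{r,s=0}^\infty
\frac{1-e^{2\pi i(-\xi+(r+1)\tau+(s+1)\sigma)}}{1-e^{2\pi i(\xi+r\tau+s\sigma)}}
\]
is the elliptic gamma function. Cancelling factors in the products shows
that $\gamma(\xi)\gamma(-\xi)\theta(\xi,\tau)\theta(\xi,\sigma)$ is
constant, and that
\[
\Omega_a(\xi+\sigma)=e^{2\pi ia}
\frac{\theta(\xi+a,\tau)}{\theta(\xi-a,\tau)}\,\Omega_a(\xi),\qquad
\theta(\xi+\sigma,\sigma)=-e^{-2\pi i\xi-\pi i\sigma}\theta(\xi,\sigma).
\]
Hence the function
\[
\phi_a(\xi)=\frac{\Omega_a(\xi)}{\theta(\xi-a,\tau)\theta(\xi-a,\sigma)}
=\mathrm{const}\cdot\gamma(a+\xi)\gamma(a-\xi)
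\]
is even in $\xi$ and symmetric in $\tau,\sigma$, and for any $b'$ it obeys
\begin{multline}\label{e-shift}
\phi_a(\xi+\sigma)\,\theta(\xi+\sigma-a,\tau)\,\theta(\xi+\sigma+b',\sigma)\\
=e^{-2\pi ib'}\phi_a(\xi)\,\theta(\xi+a,\tau)\,\theta(\xi+b',\sigma).
\end{multline}
Put
\begin{align*}
\Phi&=\prod_{i,k}\phi_{\eta\Lambda_k}(t_i-z_k)
\prod_{i<i'}\phi_{-2\eta}(t_i-t_{i'}),\\
\Delta&=\prod_{i<i'}\theta(t_i-t_{i'},\tau)\,\theta(t_i-t_{i'},\sigma),
\end{align*}
and $\alpha(\lambda)=\exp(-\pi i\lambda^2/4\eta)$. For each order define
$U^\prec=\sum U^\prec_{I,J}\,e_I\otimes e_J$ by
\begin{equation}\label{e-U}
U^\prec_{I,J}(\zz,\lambda,\mu)=\alpha(\lambda+\mu)\int\Phi\,\Delta\,
W_I^\prec(t,\zz,\lambda,\tau)\,W_J^\succ(t,\zz,\mu,\sigma)\,dt .
\end{equation}
Then $U^<=\alpha(\lambda)\alpha(\mu)\,u(\zz,\lambda,\mu,\tau,\sigma)$, where
$u$ is the universal hypergeometric function of \cite{FV}.

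As in \cite{FV}, the integral is understood as follows. Regard
$x_k,y_k,\eta,\lambda,\mu$ as independent parameters. Where $\im\eta<0$ and
$\im y_k<0<\im x_k$ for all $k$, integrate over $(\R/\Z)^m$. Then continue
analytically to the zero weight hyperplane $H=0$, where
\[
H=\sum_k(x_k-y_k)-4\eta m=2\eta\Bigl(\sum_k\Lambda_k-2m\Bigr).
\]
This hyperplane does not meet the initial region, so we must check that the
relation $H=0$ may be used under the integral sign. The argument is
standard, cf.\ \cite{Ra}.

\begin{lemma}\label{l-cont}
Let $n\geq2$, and let $F$ be an entire function of $t$ and the parameters,
$1$-periodic in each $t_i$. Then $\int\Phi F\,dt$ continues to a meromorphic
function of the parameters with no pole along $H=0$. Its restriction to
$H=0$ depends only on the restriction of $F$.
\end{lemma}

\begin{prf}
Let $s,s'$ stand for expressions $r_0+r_1\tau+r_2\sigma-2\eta r_3$ with
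$r_0\in\Z$ and $r_1,r_2,r_3\in\Z_{\geq0}$. The poles of $\Phi F$ lie on
hyperplanes $w=v+s$, where $v$ is an $x_k$ or a $t_i$, and $w$ is a $y_k$ or
a $t_i$. Moreover $r_3$ is bounded, and it is positive if $v,w$ are both
integration variables.

This description, with $v=w$ allowed, persists when one variable $t_i$ is
integrated out. Indeed, the continuation is given by a contour passing
below the poles $t_i=v+s$ and above the poles $t_i=w-s'$. It equals an
integral over a horizontal circle plus finitely many residues, so it is
meromorphic. New poles occur only where the contour is pinched, that is,
where $w=v+s+s'$.

After $m$ steps only hyperplanes $y_l=x_k+s$ and $s=0$ remain. Since
$n\geq2$, none of them is $H=0$. Finally, if $F$ vanishes on $H=0$, then
$F/H$ is entire, and $\int\Phi F\,dt=H\int\Phi\,(F/H)\,dt$ vanishes there too.
\end{prf}

The lemma applies to each term of the integrand in \eqref{e-U}, because
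$\Delta$ cancels the denominators in \eqref{e-W}.

\section{The heat equation and its compatibility}\label{s-3}

\subsection{The Shapovalov form}\label{ss-Q}
With $C=\theta'(0)/\theta(2\eta)$, set
\begin{equation}\label{e-Q}
Q_k^\Lambda(\mu)=C^k\prod_{r=1}^k
\frac{\theta(2\eta(\Lambda+1-r))\,\theta(2\eta r)}
{\theta(\mu+2\eta(\Lambda+1-k-r))\,\theta(\mu-2\eta r)}\,.
\end{equation}
Replacing $r$ by $k+1-r$ in the denominator shows that
$Q^\Lambda_k(\mu)=Q^\Lambda_k(-\mu-2\eta(\Lambda-2k))$. Let $Q^\prec(\mu)$ be
the bilinear form on $V[0]$ that is diagonal in the basis $(e_J)$, with
entries
\begin{equation}\label{e-QJ}
Q_J^\prec(\mu)
=\prod_{k=1}^nQ^{\Lambda_k}_{J_k}\Bigl(\mu+2\eta\sum_{s\prec k}h_s(J)\Bigr)
=\prod_{k=1}^nQ^{\Lambda_k}_{J_k}\Bigl(-\mu+2\eta\sum_{s\succ k}h_s(J)\Bigr).
\end{equation}
The two products agree factor by factor, since $\sum_sh_s(J)=0$.

\subsection{The heat operator}\label{ss-T}
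Let the $\Lambda_k$ be real with $\sum\Lambda_k=2m$, let $\im\tau>0$ and
$\im p>0$, and put $\sigma=\tau+p$. For each order define
\begin{equation}\label{e-T}
T^\prec(\zz)v(\lambda)=\sum_{I,J}e_I\int
U^\prec_{I,J}(\zz,\lambda,\mu)\,Q_J^\prec(\mu)\,v_J(-\mu)\,d\mu .
\end{equation}
Here $Q^\prec$ has modulus $\sigma$, and the integral is over a line
$2\eta\R+\epsilon$ with generic $\epsilon$. The heat operator of \cite{FV} is
$T(\zz,\tau,p)=T^<(\zz)$.

\begin{thm}[Felder--Varchenko]\label{t-main}
Let $n\geq1$, $m\geq0$ and $\Lambda_1,\dots,\Lambda_n\in\R$ with
$\sum\Lambda_k=2m$, all parameters being otherwise generic. Then, for
$j=1,\dots,n$,
\[
T(\zz+p\delta_j,\tau,p)\,K_j(\zz,\tau+p,p)=K_j(\zz,\tau,p)\,T(\zz,\tau,p).
\]
Thus the qKZB equations together with the heat equation form a compatible
system.
\end{thm}

\noindent{\bf Remark.} Applied to $v$, each side is a finite sum of
integrals over the line $2\eta\R+\epsilon$, and this line is invariant under
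translation by $2\eta h_j(J)$. After such translations each side is an
integral operator acting on $v(-\mu)$. We prove that the two kernels are
the same meromorphic function. So the identity holds on every $v$ for
which these integrals converge. It also holds if $\int d\mu$ is replaced by
any linear form with the same invariance.

\subsection{Proof of Theorem \ref{t-main}}\label{ss-proof}
We need three lemmas. The first is the symmetry stated as Lemma 3.9 in
\cite{FV}, which we obtain here directly from \eqref{e-R}. In it the
weights $\Lambda_1,\Lambda_2$ and the integer $N\geq0$ are unrelated, and we
write $k'=N-k$, $l'=N-l$.

\begin{lemma}\label{l-sym}
Define $R^l_k$ and $q_k$ by
\begin{gather*}
R_{\Lambda_1,\Lambda_2}(z_1-z_2,\lambda)\,e_k\otimes e_{k'}
=\sum_lR^l_k(\lambda)\,e_l\otimes e_{l'},\\
q_k(\lambda,\mu)=Q_k^{\Lambda_1}(-\lambda)\,Q_{k'}^{\Lambda_2}(-\mu).
\end{gather*}
If $\lambda+\mu=2\eta(\Lambda_1+\Lambda_2-2N)$, then
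\[
q_l(\mu,\lambda)\,R^l_k(\lambda)=q_k(\lambda,\mu)\,R^k_l(\mu).
\]
\end{lemma}

\begin{prf}
Measure $t_i,x_k,y_k,\lambda,\mu$ in units of $2\eta$, so that
$x_k-y_k=\Lambda_k$. Put $\zeta=y_1-x_2$, $[\xi]=\theta(2\eta\xi)$,
$[\xi]_r=[\xi][\xi+1]\cdots[\xi+r-1]$ and
\[
E_{r,s}(\xi)=\prod_{i=0}^{r-1}\prod_{i'=0}^{s-1}
\frac{[\xi+i+i'+1]}{[\xi+i+i']}=\frac{[\xi]_{r+s}}{[\xi]_r[\xi]_s}\,.
\]
Let $S$ be the set of variables that carry the earlier of the two colours,
and let $X_S=\prod_{t\in S,\,s\notin S}[t-s+1]/[t-s]$. By the relation
between $\lambda$ and $\mu$, the weight functions in $N$ variables are
\begin{align*}
W^<_{l,l'}&=\sum_{|S|=l}X_S\prod_{t\in S}[t-x_2][t-x_1+\lambda+l]
\prod_{s\notin S}[s-y_1][s-y_2-\mu-l'],\\
W^>_{l,l'}&=\sum_{|S|=l'}X_S\prod_{t\in S}[t-x_1][t-x_2+\lambda+l']
\prod_{s\notin S}[s-y_2][s-y_1-\mu-l].
\end{align*}
We evaluate them at the point
\[
P_k=(y_1,y_1+1,\dots,y_1+k-1;\ x_2-k'+1,\dots,x_2-1,x_2).
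\]
There $X_S=0$ unless $S$ meets each of the two progressions in a final
segment. A term of $W^<_{l,l'}$ also vanishes if the coordinate $y_1$ lies
outside $S$ or the coordinate $x_2$ lies in $S$. So $S$ must be the first
progression. Thus $W^<_{l,l'}(P_k)=0$ for $l\neq k$. For $l=k$ we have
$X_S=E_{k,k'}(\zeta)$, and
\begin{equation}\label{e-diag}
W^<_{k,k'}(P_k)=[\zeta]_N\,[\lambda-\Lambda_1+k]_k\,[\mu-\Lambda_2+k']_{k'} .
\end{equation}
Hence \eqref{e-R} gives $R^l_k(\lambda)=W^>_{l,l'}(P_k)/W^<_{k,k'}(P_k)$.

A nonzero term of $W^>_{l,l'}(P_k)$ cuts the progressions into four blocks.
Their sizes $a,b,c,d$ are subject to
\begin{equation}\label{e-range}
a+b=k,\qquad a+c=l,\qquad a+b+c+d=N.
\end{equation}
Apart from $X_S$, the blocks contribute the following factors.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|l}
\text{block}&\text{in }S&\text{factor}\\ \hline
y_1,\dots,y_1+a-1&\text{no}&(-1)^a[\zeta+\Lambda_2]_a\,[\mu+c+1]_a\\
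y_1+a,\dots,y_1+k-1&\text{yes}&[a-\Lambda_1]_b\,[\zeta+\lambda+N-c]_b\\
x_2-k'+1,\dots,x_2-d&\text{no}&[d-\Lambda_2]_c\,[\zeta+\mu+N-b]_c\\
x_2-d+1,\dots,x_2&\text{yes}&(-1)^d[\zeta+\Lambda_1]_d\,[\lambda+b+1]_d
\end{array}
\]
Pairing each block in $S$ with each block outside $S$ gives
\[
X_S=E_{a,b}(1)\,E_{c,d}(1)\,E_{b,c}(\zeta+a+d)\,E_{a,d}(2-\zeta-a-d).
\]
By the rule $[\xi+r]_s=[\xi]_{r+s}/[\xi]_r$, the term therefore equals
\[
[1]_k[1]_{k'}[-\Lambda_1]_k[-\Lambda_2]_{k'}[\mu+1]_l[\lambda+1]_{l'}
\cdot g_{a,b,c,d},
\]
where
\begin{multline*}
g_{a,b,c,d}=(-1)^{a+d}E_{a,d}(2-\zeta-a-d)\,
\frac{[\zeta+\Lambda_2]_a[\zeta+\Lambda_1]_d}
{[1]_a[1]_d[-\Lambda_1]_a[-\Lambda_2]_d}\\
\times E_{b,c}(\zeta+a+d)\,
\frac{[\zeta+\lambda+N-c]_b}{[1]_b[\lambda+1]_b}\,
\frac{[\zeta+\mu+N-b]_c}{[1]_c[\mu+1]_c}\,.
\end{multline*}
In the present notation \eqref{e-Q} reads
\[
Q_k^\Lambda(-\lambda)=
\frac{(-C)^k\,[1]_k[-\Lambda]_k}{[\lambda-\Lambda+k]_k[\lambda+1]_k}\,.
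\]
So, summing over \eqref{e-range} and dividing by \eqref{e-diag}, we get
\[
\frac{R^l_k(\lambda)}{q_k(\lambda,\mu)}=
\frac{[\lambda+1]_k[\lambda+1]_{l'}[\mu+1]_l[\mu+1]_{k'}}{(-C)^N[\zeta]_N}
\sum g_{a,b,c,d}.
\]
The prefactor, the conditions \eqref{e-range} and each summand are invariant
under the simultaneous interchange $k\leftrightarrow l$,
$\lambda\leftrightarrow\mu$, $b\leftrightarrow c$.
\end{prf}

\begin{lemma}\label{l-exch}
If $\RR$ is the exchange operator from $\prec$ to $\prec'$, then
\[
T^{\prec'}(\zz)\,\RR(\cdot,\sigma)=\RR(\cdot,\tau)\,T^\prec(\zz).
\]
\end{lemma}

\begin{prf}
Let $k\prec l$ be the neighbours that are interchanged. The exchange
operator from $\succ'$ to $\succ$ is
\[
\RR'(\mu,\sigma)=R_{\Lambda_k,\Lambda_l}
\Bigl(z_k-z_l,\mu-2\eta\sum_{s\succ l}h^{(s)},\sigma\Bigr)^{(k,l)}.
\]
We have
$(1\otimes\RR'(\mu,\sigma))U^{\prec'}=(\RR(\lambda,\tau)\otimes1)U^\prec$,
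since by \eqref{e-ex} both sides are the integral \eqref{e-U} formed with
$W^{\prec'}\otimes W^\succ$. So the two kernels agree provided that, for all
$f,g\in V[0]$,
\begin{equation}\label{e-adj}
Q^{\prec'}(\mu)\bigl(f,\RR(-\mu,\sigma)g\bigr)
=Q^\prec(\mu)\bigl(\RR'(\mu,\sigma)f,g\bigr).
\end{equation}
Fix the indices $J_s$ with $s\neq k,l$, and hence $N=J_k+J_l$. The dynamical
arguments of the two $R$-matrices in \eqref{e-adj} are then
\[
\lambda_0=-\mu-2\eta\sum_{s\prec k}h_s(J),\qquad
\mu_0=\mu-2\eta\sum_{s\succ l}h_s(J),
\]
and $\lambda_0+\mu_0=2\eta(\Lambda_k+\Lambda_l-2N)$. In \eqref{e-QJ} the
factors with index other than $k,l$ are the same for both orders and do
not depend on how $N$ is split. Use the first expression in \eqref{e-QJ}
for the earlier of $k,l$ and the second for the later. These two factors
give $q_{J_k}(\lambda_0,\mu_0)$ in $Q^\prec_J$ and $q_{J_k}(\mu_0,\lambda_0)$
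in $Q_J^{\prec'}$. Thus \eqref{e-adj} is Lemma \ref{l-sym}.
\end{prf}

\begin{lemma}\label{l-rot}
If $n\geq2$, then
$T^\first(\zz+p\delta_j)\,\Gamma_j=\Gamma_j\,T^\last(\zz)$.
\end{lemma}

\begin{prf}
Fix $I,J$ and put $h=h_j(I)$, $h'=h_j(J)$. The $(I,J)$ entries of the two
kernels are
\begin{gather*}
U^\first_{I,J}(\zz+p\delta_j,\lambda,\mu-2\eta h')\,Q_J^\first(\mu-2\eta h'),\\
U^\last_{I,J}(\zz,\lambda-2\eta h,\mu)\,Q_J^\last(\mu).
\end{gather*}
The two $Q$'s agree factor by factor, because $\sum_{s\neq j}h_s(J)=-h'$.
Since $p=\sigma-\tau$, it remains to prove, after renaming variables, that
\begin{equation}\label{e-rot}
U^\first_{I,J}(\zz+\sigma\delta_j,\lambda+2\eta h,\mu)
=U^\last_{I,J}(\zz+\tau\delta_j,\lambda,\mu+2\eta h').
\end{equation}
Let $W^\uparrow$ and $W^\downarrow$ be the weight functions for the orders in
which $j$ is last and the other indices increase and decrease,
respectively. We claim that, for any $\tau,\sigma$ in the upper half plane,
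both sides of \eqref{e-rot} equal
\begin{multline}\label{e-mid}
e^{-\pi i(\lambda h+\mu h'+\eta h^2+\eta h'^2+\eta\Lambda_j(2m-\Lambda_j))}\,
\alpha(\lambda+\mu)\\
\times\int\Phi\,\Delta\,W_I^\uparrow(t,\zz,\lambda,\tau)\,
W_J^\downarrow(t,\zz,\mu,\sigma)\,dt .
\end{multline}
Interchanging $(I,\lambda,\tau)$ with $(J,\mu,\sigma)$ and reversing the order
of the indices other than $j$ preserves \eqref{e-mid} and swaps the two sides
of \eqref{e-rot}. So we need only treat the left-hand side.

We first write the terms of \eqref{e-W} as products over pairs. Call
$t_1,\dots,t_m$, $z_1,\dots,z_n$ \emph{points}, and extend each colouring by
giving $z_k$ the colour $k$. A \emph{pair} consists of two distinct points
$v,w$, at least one of which is a $t_i$. Put $a(v,w)=\eta\Lambda_k$ if the
pair contains $z_k$, and $a(v,w)=-2\eta$ otherwise. Put
\[
b(v,w)=\begin{cases}-a(v,w)&\text{if }c(v)\prec c(w),\\
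\phantom{-}a(v,w)&\text{if }c(v)\succ c(w),\end{cases}
\]
and for points of equal colour put $b(t_i,t_{i'})=0$ and
$b(t_i,z_k)=-b(z_k,t_i)=\nu_k$. Multiplied by $\prod_{i<i'}\theta(t_i-t_{i'})$,
the term of \eqref{e-W} with colouring $c$ is $\prod\theta(v-w+b(v,w))$, taken
over the pairs $(t_i,z_k)$ and $(t_i,t_{i'})$ with $i<i'$. The function $b$ is
antisymmetric, and for $t_i$ of colour $k$,
\begin{equation}\label{e-row}
\sum_wb(t_i,w)=\nu_k+\eta\sum_{l\prec k}h_l(I)-\eta\sum_{l\succ k}h_l(I)
=\lambda-H/2 .
\end{equation}

Now expand both weight functions on the left of \eqref{e-rot}. Each term of
the integrand has the form
\begin{equation}\label{e-pairs}
\prod_{\text{pairs}}\phi_a(v-w)\,\theta(v-w+b,\tau)\,\theta(v-w+b',\sigma),
\end{equation}
with $z_j$ replaced by $z_j+\sigma$. Here $b$ comes from a colouring $c$ for
the weight function of modulus $\tau$, in whose order $j$ is first, and $b'$
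comes from a colouring for $W_J^\downarrow$. No factor of \eqref{e-pairs}
changes when its pair is reversed, since $\phi_a$ is even and $\theta$ is odd.

Let $S$ be the set of points to which $c$ gives the colour $j$. It contains
$z_j$. Substitute $t_i\mapsto t_i+\sigma$ for all $t_i\in S$. If $\im x_k$,
$-\im y_k$ and $-\im\eta$ all exceed $2\im\sigma$, the term is holomorphic for
$0\leq\im t_1,\dots,\im t_m\leq\im\sigma$, so the substitution does not change
its integral. By analytic continuation the same is true in general. By
Lemma \ref{l-cont} we may now set $H=0$ in the new integrand.

All points of $S$ have been translated by $\sigma$, so only the pairs with
$v\in S$, $w\notin S$ are affected. For these $b=-a$. By \eqref{e-shift}, the
translation turns $b=-a$ into $b=a$ and produces the factor $e^{-2\pi ib'}$.
This change of $b$ makes $j$ the last colour. Moreover, the numbers $\nu_k$
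for the order ``first'' at $\lambda+2\eta h$ equal those for the order
``last'' at $\lambda$: this is clear for $k\neq j$, and $\nu_j=\lambda+\eta h$
in both cases. We have thus obtained the corresponding term of the
integrand of \eqref{e-mid}, multiplied by $e^{-2\pi i\beta}$, where
\[
\beta=\sum_{v\in S}\sum_{w\notin S}b'(v,w)=\sum_{v\in S}\sum_wb'(v,w).
\]
The second equality holds by antisymmetry. By \eqref{e-row}, each of the
$I_j$ points $t_i\in S$ contributes $\mu$. The point $z_j$ contributes
$-J_j(\mu+\eta h')+(m-J_j)\eta\Lambda_j$, since $j$ is last in the order of
$W^\downarrow_J$. As $2I_j=\Lambda_j-h$ and $2J_j=\Lambda_j-h'$, we get
\[
2\beta=(h'-h)\mu+\eta h'^2+\eta\Lambda_j(2m-\Lambda_j),
\]
whatever the colourings. Together with
\[
\alpha(\lambda+\mu+2\eta h)
=\alpha(\lambda+\mu)\,e^{-\pi i((\lambda+\mu)h+\eta h^2)},
\]
this gives \eqref{e-mid}.
\end{prf}

It remains to put the lemmas together. If $n=1$, then $K_1$ is the identity,
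and translating all $t_i$ shows that $T$ does not depend on $z_1$, so the
theorem holds. Let $n\geq2$ and $\zz\,'=\zz+p\delta_j$. We insert \eqref{e-K}
and apply Lemma \ref{l-exch} to each factor of $A_j$, then Lemma \ref{l-rot},
then Lemma \ref{l-exch} to each factor of $B_j$:
\begin{align*}
T^<(\zz\,')\,K_j(\zz,\sigma,p)
&=T^<(\zz\,')\,A_j(\zz\,',\sigma)\,\Gamma_j\,B_j(\zz,\sigma)\\
&=A_j(\zz\,',\tau)\,T^\first(\zz\,')\,\Gamma_j\,B_j(\zz,\sigma)\\
&=A_j(\zz\,',\tau)\,\Gamma_j\,T^\last(\zz)\,B_j(\zz,\sigma)\\
&=A_j(\zz\,',\tau)\,\Gamma_j\,B_j(\zz,\tau)\,T^<(\zz)\\
&=K_j(\zz,\tau,p)\,T^<(\zz).
\end{align*}
This proves Theorem \ref{t-main}. $\square$

\end{document}
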